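\documentclass{amsart}

\usepackage{enumerate, amsmath, amsfonts, amssymb, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\dotprod}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Hamiltonicity and vertex degrees of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

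\begin{abstract}
We study which conditions on vertex degrees can force the graph of a polytope to be Hamiltonian. Barnette conjectured that every $4$-polytope with a $4$-regular graph is Hamiltonian. We do not decide this conjecture, but we settle the question for all other degrees: for every $r\ge5$ there are non-Hamiltonian $4$-polytopes with $r$-regular graphs, and their shortness exponent is less than~$1$.

We also show that in every dimension $d\ge4$, the hypothesis of simplicity can be relaxed neither by one degree nor by one vertex. There are non-Hamiltonian $d$-polytopes of maximum degree $d+1$, and there are non-Hamiltonian $d$-polytopes with exactly one non-simple vertex.
\end{abstract}

\maketitle

Whether one can tour the vertices of a polytope along its edges is one of the oldest questions about polytopes. In dimension~$3$, it is well understood that regularity of the graph does not help. The possible degrees are $3$, $4$ and~$5$, and non-Hamiltonian examples were found by Tutte~\cite{Tut46} for the first and by Sachs~\cite{Sac67} and Walther~\cite{Wal69} for the other two.

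Dimension~$4$ is expected to behave differently. Barnette conjectured that every simple $4$-polytope is Hamiltonian~\cite[Conjecture~1.5]{Gru70}, and the same is conjectured for simple polytopes of any dimension $d\ge4$~\cite[Conjecture~1.11]{Pin26}.\footnote{This is not Barnette's conjecture on bipartite simple $3$-polytopes, for which see~\cite{OAI26}.} A proof would have to use polytopality, since Meredith constructed non-Hamiltonian $r$-regular $r$-connected graphs~\cite{Mer73}.

The classical non-Hamiltonian polytopes in higher dimension are Kleetopes, whose degrees are very uneven~\cite{MM63,Gru03}. \v{S}pacapan found non-Hamiltonian prisms over $3$-polytopes~\cite{Spa21}. Ikegami, Maezawa and Zamfirescu used his method to approach Barnette's conjecture, with non-Hamiltonian $4$-polytopes in which the proportion of simple vertices tends to one~\cite{IMZ21}. Recently, Pineda-Villavicencio answered a question of Mohar by showing that no amount of connectivity forces Hamiltonicity in dimension $d\ge4$~\cite{Pin26}. His examples are again far from regular.

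\medskip
In this paper, we ask how much of the hypothesis of simplicity is needed. The first part collects our tools. In Section~\ref{subsec:operations} we describe three operations which keep degrees under control, and in Section~\ref{subsec:short} we turn a single suitable polytope into an infinite family with only short cycles.

\medskip
The second part contains our results. In Section~\ref{subsec:maxdegree} we construct, for all $d\ge4$, $d$-polytopes of maximum degree $d+1$ with $n$ vertices and no cycle longer than~$O(n^\alpha)$, where $\alpha<1$. Our main result, in Section~\ref{subsec:regular}, is that the same behavior occurs among $4$-polytopes with $r$-regular graphs, for every $r\ge5$. Thus $r=4$ is the only degree for which regularity can force a $4$-polytope to be Hamiltonian. In Section~\ref{subsec:single} we obtain, for all $d\ge4$, a non-Hamiltonian $d$-polytope whose only non-simple vertex has degree $4d-6$. Barnette's conjecture itself remains open, and we explain in Section~\ref{subsec:simple} why our obstruction cannot disprove it.


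\section{Barriers in polytopes}\label{sec:barriers}

We denote by $\gr(P)$ the graph of a polytope~$P$, and we call $P$ \emph{Hamiltonian} if $\gr(P)$ has a cycle through all its vertices. A vertex of a $d$-polytope is \emph{simple} if it has degree~$d$, or equivalently if it lies in exactly $d$ facets. We assume throughout that~$d\ge4$, and we refer to~\cite{Gru03,Zie95} for background.

All our examples rely on the standard fact that removing $s\ge1$ vertices from a cycle leaves at most $s$ pieces.

\begin{definition}
A \emph{barrier} of a polytope~$P$ is a set~$S$ of vertices such that $\gr(P)\ssm S$ has more than~$|S|$ connected components, one of which consists of a single simple vertex. We fix such a vertex and call it the \emph{root}.
\end{definition}

A polytope with a barrier is not Hamiltonian. Since all neighbors of the root lie in~$S$, we have $|S|\ge d$.

\subsection{Truncations and connected sums}\label{subsec:operations}

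To \emph{truncate} a face is to cut it off by a hyperplane very close to it. Truncating a vertex~$v$ replaces it by a facet isomorphic to its vertex figure. This facet has one vertex~$v_w$ on each edge~$vw$, and the degrees of all other vertices are unchanged.

\begin{lemma}\label{lem:truncation}
Let $v$ be a vertex of a $d$-polytope.
\begin{enumerate}[(i)]
\item After truncating~$v$, the vertex~$v_w$ has degree at most $\min(\deg v,\deg w)$, and its vertex figure is a pyramid.
\item By repeated vertex truncations, one can replace~$v$ by a connected subgraph containing a simple vertex, without increasing the maximum degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Besides~$w$, the vertex~$v_w$ has one neighbor for each $2$-face containing~$vw$. Each such $2$-face contains a second edge at~$w$, and distinct $2$-faces give distinct edges. The same holds at~$v$, and the bound follows. Only one edge at~$v_w$ leaves the new facet, so the vertex figure of~$v_w$ is a pyramid over its vertex figure in this facet.

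For~(ii), suppose that the vertex figure of~$v$ is a $j$-fold pyramid over a polytope~$Q$, with $j\ge0$ and $\dim Q\ge2$. Truncate~$v$, and let $vw$ correspond to a vertex~$q$ of~$Q$. The vertex figure of~$v_w$ is then a $(j+1)$-fold pyramid over the vertex figure of~$q$ in~$Q$. Continue with~$v_w$ in place of~$v$. Eventually the vertex figure is an iterated pyramid over a segment, hence a simplex.
\end{proof}

If the cutting hyperplane passes through a neighbor, it raises the degree of that neighbor and of no other vertex.

\begin{lemma}\label{lem:raise}
Let $x$ be a simple vertex of a $d$-polytope~$P$, with neighbors $v,y_1,\dots,y_{d-1}$. Replace~$x$ by a clique $\{x_1,\dots,x_{d-1}\}$, and join each~$x_i$ to~$v$ and to~$y_i$. The result is the graph of a $d$-polytope. Its new vertices are simple, and the degree of~$v$ has increased by~$d-2$.
\end{lemma}

\begin{proof}
Choose affine coordinates with $x=0$, $y_i=e_i$ and $v=e_d$, so that~$P$ lies in the non-negative orthant. Every vertex~$z$ other than~$x$ and~$v$ satisfies $z_1+\dots+z_{d-1}>0$. For small $\delta>0$, the inequality
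$$z_1+\dots+z_{d-1}+\delta z_d\ge\delta$$
is therefore violated by~$x$, tight at~$v$, and strict at all other vertices. Adding it to~$P$ creates the simplex facet $\conv\{v,\delta e_1,\dots,\delta e_{d-1}\}$, which gives the desired graph.
\end{proof}

The third operation is classical.

\begin{lemma}\label{lem:sum}
Let $x$ and~$y$ be simple vertices of two $d$-polytopes $P$ and~$Q$. Some $d$-polytope has as its graph the disjoint union of $\gr(P)\ssm x$ and $\gr(Q)\ssm y$, together with a perfect matching between the neighbors of~$x$ and those of~$y$.
\end{lemma}

\begin{proof}
The vertices $x$ and~$y$ correspond to simplex facets of the polar polytopes. After projective transformations, the polars can be glued along these two facets so that their union is convex and all other facets survive~\cite[Section~3.2]{RG96}. The polar of the union has the stated graph.
\end{proof}

We call this polytope a \emph{connected sum} of~$P$ and~$Q$ at~$x$ and~$y$. All remaining vertices keep their degrees.

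\subsection{From barriers to short cycles}\label{subsec:short}

Following Gr\"unbaum and Walther~\cite{GW73}, we say that a class of polytopes has \emph{shortness exponent less than~$1$} if, for some $\alpha<1$, it contains a sequence of polytopes with $n\to\infty$ vertices whose cycles all have length~$O(n^\alpha)$. Recursive substitution has been the standard way to prove this since~\cite{GM62,MM63}. In our setting a cycle may enter a substituted piece several times, and this is where we use the root.

\begin{proposition}\label{prop:short}
Let $P$ be a $d$-polytope with a barrier~$S$ such that every component of $\gr(P)\ssm S$ contains a simple vertex.
\begin{enumerate}[(i)]
\item The $d$-polytopes all of whose degrees occur in~$P$ have shortness exponent less than~$1$.
\item Assume moreover that no vertex of~$S$ is simple, and let~$E$ be a $d$-polytope with exactly one simple vertex. Then the same holds for the $d$-polytopes all of whose degrees occur at non-simple vertices of~$P$ or~$E$.
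\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=|S|$, let $x_0$ be the root, and choose simple vertices $x_1,\dots,x_s$ in~$s$ further components of $\gr(P)\ssm S$. Fix $k\ge1$, and take a copy~$P_w$ of~$P$, with barrier~$S_w$, for each word~$w$ of length at most~$k$ on the alphabet $\{1,\dots,s\}$. For each non-empty word~$wi$, perform a connected sum at the vertex~$x_i$ of~$P_w$ and the root of~$P_{wi}$. In case~(ii), also attach a copy of~$E$ by a connected sum at each remaining simple vertex. The resulting polytope~$R$ has the required degrees, and it has $n\ge s^k$ vertices. No vertex of any~$S_w$ has been removed.

Assign to~$w$ the surviving vertices of~$P_w$ and of the copies of~$E$ attached at vertices of~$P_w$. Their number is bounded independently of~$k$. Let~$B_w$ be the set of vertices assigned to words with prefix~$w$. The graph of~$R$ arises from that of~$P_w$ by replacing some vertices outside~$S_w$ by subgraphs. Hence $\gr(R)\ssm S_w$ splits into \emph{parts}, one for each component of $\gr(P)\ssm S$, with no edge between distinct parts. The set~$B_{wi}$ lies in the part of~$x_i$. If $w$ is non-empty, the complement of~$B_w$ is the part of~$x_0$.

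A cycle~$C$ meets at most $s$ of these parts. Consequently, if~$C$ is not contained in~$B_w$, then it meets at most $s-1$ of the sets $B_{w1},\dots,B_{ws}$. Let~$u$ be the longest word such that $C\subset B_u$. The previous bound applies to all proper extensions of~$u$, so the vertices of~$C$ are assigned to at most
$$1+s+s(s-1)+\dots+s(s-1)^{k-1}=O\big((s-1)^k\big)$$
words. Thus~$C$ has length $O(n^\alpha)$, with $\alpha=\log(s-1)/\log s$.
\end{proof}

\begin{remark}
Paths in these polytopes also have length~$O(n^\alpha)$. Indeed, a $3$-connected graph with a path of length~$\ell$ has a cycle of length at least~$2\ell/5$~\cite{BL81}.
\end{remark}


\section{Non-Hamiltonian polytopes close to simple ones}\label{sec:results}

We now test the hypothesis of the following statement, whose case $d=4$ is due to Barnette.

\begin{conjecture}[\cite{Gru70,Pin26}]\label{conj:barnette}
For $d\ge4$, a $d$-polytope all of whose vertices have degree~$d$ is Hamiltonian.
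\end{conjecture}

There are three natural ways to relax it: we can allow slightly larger degrees, require only that all degrees be equal, or allow a few exceptional vertices. We show that all three fail at the first opportunity.

\subsection{Polytopes of small maximum degree}\label{subsec:maxdegree}

For odd~$d$, a non-Hamiltonian $d$-polytope of maximum degree $d+1$ is known. The graph of acyclic orientations of a $(d+1)$-cycle is the graph of a $d$-dimensional zonotope, and its two color classes have different sizes~\cite{SSW93}. For even~$d$ these classes have the same size. We cut off one end of the zonotope to obtain an example for both parities.

\begin{theorem}\label{theo:maxdegree}
For every $d\ge4$, the $d$-polytopes of maximum degree at most $d+1$ have shortness exponent less than~$1$. One of them is non-Hamiltonian and has $2^{d+1}-3$ vertices.
\end{theorem}

\begin{proof}
Write $\one=(1,\dots,1)$ and $[d]=\{1,\dots,d\}$, and consider
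$$U=[0,1]^d+\R_{\ge0}\one \qquad\text{and}\qquad K=\set{z\in U}{z_1+\dots+z_d\le d}.$$
For $A\subseteq B\subseteq[d]$, let $[A,B]$ be the face of the cube on which the coordinates in~$A$ equal~$1$ and those outside~$B$ equal~$0$. A non-zero functional~$c$ is maximized over the cube on $[A,B]$, where $A=\set{i}{c_i>0}$ and $B=\set{i}{c_i\ge0}$. Over~$U$, it is maximized on $[A,B]$ if $\sum c_i<0$, it is maximized on $[A,B]+\R_{\ge0}\one$ if $\sum c_i=0$, and it is unbounded otherwise. Hence the bounded faces of~$U$ are the faces $[A,B]$ with $B\ne[d]$, and its unbounded proper faces are the sets $[A,B]+\R_{\ge0}\one$ with $A\ne\emptyset$ and $B\ne[d]$.

The hyperplane $\sum z_i=d$ misses all bounded faces and crosses all unbounded ones. Thus~$K$ has a vertex~$v_A$ for each $A\ne[d]$, and a vertex~$v'_A$ for each $A\notin\{\emptyset,[d]\}$. Its edges are the pairs $v_Av'_A$, together with the pairs $v_Av_B$ and $v'_Av'_B$ where $A$ and~$B$ differ in one element. So $\gr(K)$ is a subgraph of the graph of the $(d+1)$-cube. It is bipartite, its degrees are at most $d+1$, and its number of vertices, $2^{d+1}-3$, is odd.

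When $|A|=d-1$, the adjacent vertices $v_A$ and~$v'_A$ are both simple. The larger color class thus contains a simple vertex, and the smaller one is a barrier. Apply Lemma~\ref{lem:truncation}(ii) to each non-simple vertex of the larger class, and conclude by Proposition~\ref{prop:short}(i).
\end{proof}

\subsection{Polytopes with regular graphs}\label{subsec:regular}

Barnette's conjecture is the case $r=4$ of the question whether $4$-polytopes with $r$-regular graphs are Hamiltonian. We answer all remaining cases.

\begin{theorem}\label{theo:regular}
For every $r\ge5$, the $4$-polytopes with an $r$-regular graph have shortness exponent less than~$1$. In particular, infinitely many of them are not Hamiltonian.
\end{theorem}

We will remove all simple vertices by connected sums, so we need barriers without simple vertices. Moreover, Lemma~\ref{lem:raise} raises degrees in steps of two, so we need one starting polytope for each parity of~$r$.

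\begin{definition}
Let $r\ge5$. An \emph{$r$-seed} is a $4$-polytope~$P$ with a barrier~$S$ such that:
\begin{enumerate}[(a)]
\item all vertices have degree $4$ or~$r$, and those of~$S$ have degree~$r$;
\item every component of $\gr(P)\ssm S$ contains a simple vertex;
\item every vertex of degree~$r$ has a simple neighbor other than the root.
\end{enumerate}
\end{definition}

Our first seed comes from a construction of Pfeifle, Pilaud and Santos~\cite[Section~2.2]{PPS12}. They show that the Cartesian product of the graph of a $p$-polytope, with $p\ge2$, and the graph of a regular subdivision of a $q$-polytope, possibly with interior vertices, is the graph of a $(p+q)$-polytope. We need the case of a $3$-polytope~$Z$ with the origin in its interior and a segment subdivided once: the $4$-polytope
$$\conv\big((Z\times\{-1\})\cup(2Z\times\{0\})\cup(Z\times\{1\})\big)$$
has as its graph the product of $\gr(Z)$ and the path with vertices $-1,0,1$.

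\begin{lemma}\label{lem:seed5}
There is a $5$-seed.
\end{lemma}

\begin{proof}
Take for~$Z$ the rhombic dodecahedron. Its graph is bipartite, with a class~$X$ of six vertices of degree~$4$ and a class~$Y$ of eight vertices of degree~$3$. In the product, the set
$$S=(X\times\{-1,1\})\cup(Y\times\{0\})$$
consists of $20$ vertices of degree~$5$. The other $22$ vertices are pairwise non-adjacent. Among them, the sixteen vertices of $Y\times\{-1,1\}$ are simple and the six vertices of $X\times\{0\}$ have degree~$6$. So~$S$ is a barrier, and each of its vertices has at least two simple neighbors.

Truncate the six vertices of degree~$6$. By Lemma~\ref{lem:truncation}(i), each new vertex has degree at most~$5$, and its vertex figure is a pyramid over a polygon. Truncate all these new vertices in turn. Each is replaced by a pyramid whose base vertices are simple, and whose apex has degree at most~$5$ and is adjacent to them. The set~$S$ is still a barrier, and (a), (b) and~(c) hold.
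\end{proof}

For the second seed, we intersect two opposite tetrahedra whose sizes vary along a segment.

\begin{lemma}\label{lem:seed6}
There is a $6$-seed.
\end{lemma}

\begin{proof}
Let $g(t)=\min(10+t,\,50-7t)$ and $f(t)=g(-t)$. These concave functions are positive on $[-7,7]$, and their only breakpoints are $t=5$ for~$g$ and $t=-5$ for~$f$. Consider the $4$-polytope
$$T=\set{(z,t)\in\R^4\times[-7,7]}{\textstyle\sum z_i=0 \text{ and } -f(t)\le z_i\le g(t)\text{ for all }i}.$$
The function $\lambda=4f/(f+g)$ takes the values $1,3,1,3$ at $t=-7,-5,5,7$, and it is fractional linear between two consecutive ones of these points. The hyperplanes $t=\pm5$ cut~$T$ into three slabs. On each of them, the map
$$(z,t)\longmapsto y=\frac{z+f(t)\one}{f(t)+g(t)},$$
which satisfies $\sum y_i=\lambda(t)$, is a projective isomorphism onto
$$D=\set{y\in[0,1]^4}{1\le y_1+y_2+y_3+y_4\le3}.$$
The vertices of~$D$ are the $0/1$-vectors with one, two or three ones. Its edges are the edges of the cube between them, and the edges of the two tetrahedra $\sum y_i=1$ and $\sum y_i=3$.

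Away from $t=\pm5$, the polytope~$T$ coincides locally with a slab. At $t=5$, the section of~$T$ is the tetrahedron $\sum y_i=1$. At its vertex $y=e_i$, we have $z_j=-f(t)$ for all $j\ne i$, and both inequalities $z_i\le10+t$ and $z_i\le50-7t$ are tight. So this point is a vertex of~$T$. At an interior point of an edge of the tetrahedron, only two defining inequalities of~$T$ are tight, because~$f$ is affine near $t=5$. So these six edges are not edges of~$T$. The symmetry $(z,t)\mapsto(-z,-t)$ gives the same conclusions at $t=-5$.

Hence $\gr(T)$ is the union of the graphs of the three slabs, minus the edges of the two inner tetrahedra. It has seven layers, of sizes $4,6,4,6,4,6,4$. Let~$S$ be the union of the layers of size~$4$. A vertex of an inner layer of size~$4$ has three neighbors on each side. A vertex of an end layer has three neighbors in its own layer and three in the next one. So the $16$ vertices of~$S$ have degree~$6$. The other $18$ vertices are simple and pairwise non-adjacent, and each vertex of~$S$ is adjacent to at least three of them. Thus~$T$ is a $6$-seed.
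\end{proof}

The last ingredient is a polytope which removes a simple vertex. We use a subdirect sum, in the sense of McMullen~\cite{McM76}, of two polygons.

\begin{lemma}\label{lem:cap}
For every $r\ge5$, there is a $4$-polytope~$E_r$ with one simple vertex and $2r-4$ further vertices, all of degree~$r$.
\end{lemma}

\begin{proof}
Let $A\subset\R^2$ be an $(r-1)$-gon with a vertex at the origin, and let
$$E_r=\conv\big((A\times\{0\})\cup(\{0\}\times A)\big).$$
Choose a linear functional~$\ell$ which is negative on $A\ssm\{0\}$. The functionals $(0,\ell)$ and $(\ell,0)$ show that both polygons are faces of~$E_r$. Any non-zero vertex~$p$ of~$A$ is the unique maximizer of a linear functional~$\ell_p$, which we can scale so that $\ell_p(p)=1$. For two such vertices $p$ and~$q$, possibly equal, the functional $(\ell_p,\ell_q)$ shows that $(p,0)$ and $(0,q)$ are adjacent. Thus the origin has degree~$4$, and every other vertex has degree $2+(r-2)=r$.
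\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:regular}]
We first turn an $r$-seed into an $(r+2)$-seed. For each non-simple vertex~$v$ in turn, apply Lemma~\ref{lem:raise} to a simple neighbor~$x$ of~$v$ other than the root. This raises the degree of~$v$ by two, and it replaces $x\notin S$ by a triangle of simple vertices. The number of components outside~$S$ is unchanged, and so is the root. Each former neighbor of~$x$ is adjacent to the triangle, so every non-simple vertex still has a simple neighbor other than the root. The process can therefore be completed, and it ends with an $(r+2)$-seed.

By Lemmas~\ref{lem:seed5} and~\ref{lem:seed6}, there is an $r$-seed for every $r\ge5$. Apply Proposition~\ref{prop:short}(ii) to this seed and to~$E_r$.
\end{proof}

\begin{example}[A small $6$-regular example]
Attach a copy of~$E_6$ at each of the $18$ simple vertices of~$T$. The result is a $4$-polytope with a $6$-regular graph on $16+18\cdot8=160$ vertices. Removing $16$ vertices leaves $18$ components, so it does not even have a Hamiltonian path.
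\end{example}

\subsection{Polytopes with a single non-simple vertex}\label{subsec:single}

Kleetopes provide non-Hamiltonian $d$-polytopes with $d+2$ non-simple vertices: stack on all $3(d-1)$ facets of the direct sum of a triangle and a $(d-2)$-simplex. In dimension~$4$, one non-simple vertex of large degree is enough, since we can take a pyramid over one of the simple $3$-polytopes without Hamiltonian paths of~\cite{GM62}. For $d\ge5$, the base of such a pyramid would itself contradict Conjecture~\ref{conj:barnette}. Nevertheless, one non-simple vertex is always enough.

\begin{theorem}\label{theo:single}
For every $d\ge4$, there is a non-Hamiltonian $d$-polytope whose vertices are all simple, except for one vertex of degree $4d-6$. There are also $d$-polytopes with arbitrarily many vertices, exactly one of them non-simple, in which every cycle misses at least a fraction $1/(d2^d)$ of the vertices.
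\end{theorem}

The idea is to modify a pyramid near its base until its simple vertices induce an unbalanced bipartite graph. We use the well-known link between bipartiteness and colorings of facets~\cite{Jos02}.

Let $Q$ be a simple $(d-1)$-polytope. A \emph{coloring} of~$Q$ assigns a color from~$[d]$ to each facet, so that the $d-1$ facets at any vertex~$q$ have distinct colors. We denote by~$m(q)$ the color missing at~$q$. A \emph{signature} of the coloring is a map~$\eta$ from the vertices of~$Q$ to $\{-1,1\}$ such that, for every edge~$qq'$,
$$\eta(q)=\eta(q') \iff m(q)\ne m(q').$$
Since $\gr(Q)$ is connected, two signatures of a coloring agree up to a global sign.

\begin{proposition}\label{prop:pyramid}
Let $Q$ be a colored simple $(d-1)$-polytope with a signature~$\eta$. There is a $d$-polytope~$P$ with a vertex~$a$, whose vertex figure is~$Q$, such that:
\begin{enumerate}[(i)]
\item $P$ has $\sum_q 2^{m(q)-1}$ vertices other than~$a$, and they are all simple;
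\item $\gr(P)\ssm a$ has a bipartition whose classes differ in size by $\frac1d\big|\sum_q\eta(q)\big|$.
\end{enumerate}
\end{proposition}

The first step of the proof is a polar form of the extension of colorings by stellar subdivisions, as in Izmestiev, Klee and Novik~\cite{IKN17}. The quantity in~(ii) is the degree of the coloring in the sense of Fisk~\cite{Fis77}.

\begin{proof}
Start from a pyramid over~$Q$ with apex~$a$. Color its lateral facets as in~$Q$, and give color~$1$ to its base. Call a simple vertex \emph{rainbow} if its $d$ facets have distinct colors. We will truncate only faces which avoid~$a$, so the vertex figure of~$a$ and its coloring never change. We claim that for $j=1,\dots,d$ we can reach the following state.
\begin{itemize}
\item[$(*_j)$] Every vertex other than~$a$ is simple. If it is not rainbow, then it sees color~$j$ twice, it misses a color larger than~$j$, and it sees all other colors once.
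\end{itemize}

The pyramid satisfies~$(*_1)$. Assume~$(*_j)$ with $j<d$, and consider the ridges in which two facets of color~$j$ meet. None of them contains~$a$, because the coloring of~$Q$ is proper. By~$(*_j)$, they are pairwise disjoint and their vertices are exactly the simple vertices which are not rainbow. Truncate all these ridges, and give color $j+1$ to the new facets. Each vertex of such a ridge is replaced by two simple vertices, at which a facet of color $j+1$ has taken the place of one facet of color~$j$. These two vertices are rainbow if the missing color was~$j+1$. Otherwise they see color $j+1$ twice and miss the same color as before. This gives~$(*_{j+1})$.

Let~$P$ be the polytope in state~$(*_d)$. All its vertices other than~$a$ are rainbow. The base vertex~$q$ has been doubled $m(q)-1$ times, which proves~(i).

Let $n_F$ denote an outer normal of the facet~$F$. For a vertex $x\ne a$, let $F_i(x)$ be its facet of color~$i$, and define
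$$\varepsilon(x)=\sign\det\big(n_{F_1(x)},\dots,n_{F_d(x)}\big).$$
Consider an edge~$xy$ which avoids~$a$. Its endpoints share their facets of all colors but one, say~$i$. As a function of its $i$th column~$z$, the determinant is a non-zero multiple of $\dotprod{z}{y-x}$. Since $\dotprod{n_{F_i(x)}}{y-x}<0<\dotprod{n_{F_i(y)}}{y-x}$, we get $\varepsilon(x)=-\varepsilon(y)$. So~$\varepsilon$ defines a bipartition of $\gr(P)\ssm a$.

We now show that on the neighbors of~$a$, identified with the vertices of~$Q$, the map~$\varepsilon$ is a signature. Let $qq'$ be an edge of~$Q$, let $x$ and~$x'$ be the corresponding neighbors of~$a$, and set $u=x-a$ and $u'=x'-a$. The $d-2$ facets which contain both edges $ax$ and~$ax'$ carry all colors except $i=m(q)$ and one further color~$j$. Let $\omega(z,z')$ be the determinant with their normals in the columns given by their colors, with~$z$ in column~$i$ and with~$z'$ in column~$j$. These normals form a basis of the orthogonal complement of $\{u,u'\}$, so that
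$$\omega(z,z')=\gamma\,\big(\dotprod{z}{u}\dotprod{z'}{u'}-\dotprod{z}{u'}\dotprod{z'}{u}\big)\qquad\text{for some }\gamma\ne0.$$
The two other facets at~$x$ are a facet~$F$ of color~$m(q)$ which avoids~$a$, and a facet~$G$ which contains~$a$ but not~$x'$. They satisfy
$$\dotprod{n_F}{u}>0,\qquad\dotprod{n_G}{u}=0,\qquad\dotprod{n_G}{u'}<0.$$
Hence $\varepsilon(x)=\sign\omega(n_F,n_G)=-\sign\gamma$. For the analogous facets $F'$ and~$G'$ at~$x'$, the roles of $u$ and~$u'$ are exchanged, so $\sign\omega(n_{F'},n_{G'})=\sign\gamma$. The color of~$F'$ is $m(q')\in\{i,j\}$. Therefore $\varepsilon(x')=\sign\gamma$ if $m(q')=i$, and $\varepsilon(x')=-\sign\gamma$ if $m(q')=j$. This is the signature condition, so $\varepsilon$ agrees with $\eta$ or with~$-\eta$ on the neighbors of~$a$.

Finally, sum~$\varepsilon(x)$ over all incidences between a vertex $x\ne a$ and an edge. The total is $d\sum_{x\ne a}\varepsilon(x)$. Each edge which avoids~$a$ contributes zero, and the edges at~$a$ contribute $\pm\sum_q\eta(q)$. This proves~(ii).
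\end{proof}

It remains to find colorings with a large signature sum.

\begin{lemma}\label{lem:signature}
Let $Q$ be a colored simple $(d-1)$-polytope with a signature~$\eta$. Truncate a vertex~$q$, give color~$m(q)$ to the new facet, and give sign~$-\eta(q)$ to its $d-1$ vertices. The result is again a coloring with a signature.
\end{lemma}

\begin{proof}
Let $q_e$ be the new vertex on the edge $e=qq'$. Its facets have distinct colors, and $m(q_e)$ is the color of the facet at~$q$ which does not contain~$e$. So distinct new vertices miss distinct colors, and the signature condition holds on the new facet. The two colors absent from the facets containing~$e$ are $m(q)$ and~$m(q_e)$. Hence $m(q')$ equals exactly one of them, and the condition on the edge $q_eq'$ follows from that on~$qq'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:single}]
Color the $d$ facets of a $(d-1)$-simplex with distinct colors. The constant map~$1$ is a signature, with sum~$d$. Truncate three of its vertices as in Lemma~\ref{lem:signature}. The resulting polytope~$Q$ has $d+3(d-2)=4d-6$ vertices, and its signature has sum $(d-3)-3(d-1)=-2d$. In the polytope~$P$ of Proposition~\ref{prop:pyramid}, the two classes of $\gr(P)\ssm a$ thus differ in size by~$2$. The smaller class together with~$a$ is a barrier, and the first statement follows.

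For the second statement, truncate all vertices of the simplex, then all vertices of the result, and so on for $k$ rounds. We obtain $N=d(d-1)^k$ vertices, all with the same sign. The corresponding polytope~$P$ has $n\le1+2^{d-1}N$ vertices, and its two classes differ in size by~$N/d$. Every cycle therefore misses at least $N/d-1$ vertices, which exceeds $n/(d2^d)$ when~$k$ is large.
\end{proof}

\begin{example}[Dimension~$4$]
Truncate the three vertices of a tetrahedron which miss the colors $2$, $3$ and~$4$. Then four vertices of~$Q$ miss color~$1$, and two vertices miss each other color. We obtain a non-Hamiltonian $4$-polytope with $4+2(2+4+8)=32$ simple vertices and one vertex of degree~$10$.
\end{example}

\subsection{Simple polytopes}\label{subsec:simple}

We close with the limits of our method. If Conjecture~\ref{conj:barnette} holds, then the maximum degree in Theorem~\ref{theo:maxdegree}, the range of degrees in Theorem~\ref{theo:regular} and the number of non-simple vertices in Theorem~\ref{theo:single} are all optimal. If it fails, then it fails for a different reason than our examples.

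\begin{observation}
A $d$-polytope has no barrier if $\sum_v(\deg v-d)<d$, nor if $d$ is odd and its graph is $(d+1)$-regular.
\end{observation}

\begin{proof}
The graph of a $d$-polytope is $d$-connected by Balinski's theorem~\cite{Bal61}. So each component outside a barrier~$S$ sends at least $d$ edges to~$S$, and $\sum_{v\in S}\deg v\ge d(|S|+1)$. This excludes the first case. In the second case all degrees are even, so each component sends an even number of edges to~$S$, hence at least $d+1$. There are then at most $|S|$ components.
\end{proof}

For the first polytope of Theorem~\ref{theo:single}, the sum $\sum_v(\deg v-d)$ equals $3d-6$. It is thus within a factor~$3$ of the least value which a barrier allows. The same count shows that an $r$-regular $r$-connected graph has no barrier, which leaves the following problem between Theorem~\ref{theo:regular} and Barnette's conjecture.

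\begin{question}
For $r\ge5$, is there a non-Hamiltonian $4$-polytope whose graph is $r$-regular and $r$-connected?
\end{question}

\begin{thebibliography}{McM76}

\bibitem[Bal61]{Bal61}
Michel~L. Balinski.
\newblock On the graph structure of convex polyhedra in $n$-space.
\newblock {\em Pacific J.~Math.}, 11:431--434, 1961.

\bibitem[BL81]{BL81}
J.~Adrian Bondy and Stephen~C. Locke.
\newblock Relative lengths of paths and cycles in $3$-connected graphs.
\newblock {\em Discrete Math.}, 33:111--122, 1981.

\bibitem[Fis77]{Fis77}
Steve Fisk.
\newblock Geometric coloring theory.
\newblock {\em Adv. Math.}, 24:298--340, 1977.

\bibitem[GM62]{GM62}
Branko Gr\"unbaum and Theodore~S. Motzkin.
\newblock Longest simple paths in polyhedral graphs.
\newblock {\em J.~London Math. Soc.}, 37:152--160, 1962.

\bibitem[Gr\"u70]{Gru70}
Branko Gr\"unbaum.
\newblock Polytopes, graphs, and complexes.
\newblock {\em Bull. Amer. Math. Soc.}, 76:1131--1201, 1970.

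\bibitem[Gr\"u03]{Gru03}
Branko Gr\"unbaum.
\newblock {\em Convex polytopes}.
\newblock Springer, second edition, 2003.

\bibitem[GW73]{GW73}
Branko Gr\"unbaum and Hansjoachim Walther.
\newblock Shortness exponents of families of graphs.
\newblock {\em J.~Combin. Theory Ser.~A}, 14:364--385, 1973.

\bibitem[IKN17]{IKN17}
Ivan Izmestiev, Steven Klee, and Isabella Novik.
\newblock Simplicial moves on balanced complexes.
\newblock {\em Adv. Math.}, 320:82--114, 2017.

\bibitem[IMZ21]{IMZ21}
Daiki Ikegami, Shun-ichi Maezawa, and Carol~T. Zamfirescu.
\newblock On $3$-polytopes with non-Hamiltonian prisms.
\newblock {\em J.~Graph Theory}, 97:569--577, 2021.

\bibitem[Jos02]{Jos02}
Michael Joswig.
\newblock Projectivities in simplicial complexes and colorings of simple polytopes.
\newblock {\em Math.~Z.}, 240:243--259, 2002.

\bibitem[McM76]{McM76}
Peter McMullen.
\newblock Constructions for projectively unique polytopes.
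\newblock {\em Discrete Math.}, 14:347--358, 1976.

\bibitem[Mer73]{Mer73}
Guy H.~J. Meredith.
\newblock Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs.
\newblock {\em J.~Combin. Theory Ser.~B}, 14:55--60, 1973.

\bibitem[MM63]{MM63}
John~W. Moon and Leo Moser.
\newblock Simple paths on polyhedra.
\newblock {\em Pacific J.~Math.}, 13:629--631, 1963.

\bibitem[Ope26]{OAI26}
OpenAI.
\newblock Paired states and Hamiltonian cycles in cubic bipartite planar graphs.
\newblock Preprint, \url{github.com/openai/math}, 2026.

\bibitem[PPS12]{PPS12}
Julian Pfeifle, Vincent Pilaud, and Francisco Santos.
\newblock Polytopality and Cartesian products of graphs.
\newblock {\em Israel J.~Math.}, 192:121--141, 2012.

\bibitem[PV26]{Pin26}
Guillermo Pineda-Villavicencio.
\newblock Connectivity, toughness, and hamiltonicity of simplicial polytopes.
\newblock Preprint, \texttt{arXiv:2610.12836}, 2026.

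\bibitem[RG96]{RG96}
J\"urgen Richter-Gebert.
\newblock {\em Realization spaces of polytopes}, volume 1643 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1996.

\bibitem[Sac67]{Sac67}
Horst Sachs.
\newblock Construction of non-Hamiltonian planar regular graphs of degrees $3$, $4$ and $5$ with highest possible connectivity.
\newblock In {\em Theory of Graphs (Rome, 1966)}, pages 373--382. Gordon and Breach, 1967.

\bibitem[\v{S}pa21]{Spa21}
Simon \v{S}pacapan.
\newblock A counterexample to prism-hamiltonicity of $3$-connected planar graphs.
\newblock {\em J.~Combin. Theory Ser.~B}, 146:364--371, 2021.

\bibitem[SSW93]{SSW93}
Carla~D. Savage, Matthew~B. Squire, and Douglas~B. West.
\newblock Gray code results for acyclic orientations.
\newblock {\em Congr. Numer.}, 96:185--204, 1993.

\bibitem[Tut46]{Tut46}
William~T. Tutte.
\newblock On Hamiltonian circuits.
\newblock {\em J.~London Math. Soc.}, 21:98--101, 1946.

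\bibitem[Wal69]{Wal69}
Hansjoachim Walther.
\newblock \"Uber das Problem der Existenz von Hamiltonkreisen in planaren, regul\"aren Graphen.
\newblock {\em Math. Nachr.}, 39:277--296, 1969.

\bibitem[Zie95]{Zie95}
G\"unter~M. Ziegler.
\newblock {\em Lectures on polytopes}.
\newblock Springer, 1995.

\end{thebibliography}

\end{document}
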